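\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^N}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}

\title[A sharp interpolation inequality for the Riesz energy]
{The optimal constant in a Hardy--Littlewood--Sobolev interpolation inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every dimension and every Riesz kernel, we find a pair of exponents for which the
best bound of the Riesz energy by two Lebesgue norms can be computed explicitly.
We classify the extremals, which are powers of $1+|x|^2$, and prove that they are
nondegenerate.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the {\em optimal constant and all extremals} in a family of
interpolation inequalities for the Riesz energy
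$$
E_\lambda(f)=\int_{\R^N}\int_{\R^N}\frac{f(x)f(y)}{|x-y|^{\lambda}}\,dx\,dy .
$$
Throughout, $N\ge1$, $0<\lambda<N$, $r=\frac{2N}{2N-\lambda}$, and functions are real
valued. The inequalities in question have the form
\begin{equation}\label{gen}
E_\lambda(f)\ \le\ C\,\|f\|_{L^p}^{2\theta}\,\|f\|_{L^q}^{2(1-\theta)},
\qquad 1\le q<r<p,\quad \frac1r=\frac\theta p+\frac{1-\theta}q .
\end{equation}

That \eqref{gen} holds with some constant follows from H\"older's inequality and the
Hardy--Littlewood--Sobolev inequality. The sharp form of the latter is due to Lieb
\cite{lieb}, and reads
\begin{equation}\label{hls}
E_\lambda(f)\le L_{N,\lambda}\|f\|_{L^r}^2,\qquad
L_{N,\lambda}=\pi^{\frac\lambda2}\,
\frac{\Gamma(\frac{N-\lambda}2)}{\Gamma(N-\frac\lambda2)}
\left(\frac{\Gamma(\frac N2)}{\Gamma(N)}\right)^{\frac\lambda N-1},
\end{equation}
with equality for $f=(1+|x|^2)^{-N+\lambda/2}$. The known ways of identifying this
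extremal rely on conformal invariance, see for instance \cite{lieb,fl}. Inequality
\eqref{gen} does not have this invariance.

\medskip
The case $q=1$ of \eqref{gen} is the Lane--Emden inequality. It appears in the work of
Lieb and Oxford \cite{lo} on the Coulomb energy, and it gives the critical mass in
Keller--Segel models with nonlinear diffusion \cite{bcl}. Its extremals have compact
support. Their uniqueness was proved in various ranges of the parameters in
\cite{lo,chan,cch,dyy}, and Carlen, Lewin, Lieb and Seiringer \cite{clls} obtained
nondegeneracy and stability for $\lambda\ge N-2$, $p\le2$.

The case $q>1$ arises in the Thomas--Fermi limit of the Choquard equation with local
repulsion. It was studied by Greco, Huang, Liu and Moroz \cite{ghlm}, who established
existence and qualitative properties of extremals and, in special cases, estimates of the
best constant. Asymptotic and stability results for exponents close to $r$, in an affine
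setting, were recently given by Wei and Wu \cite{ww}. To our knowledge, the optimal constant
and the extremals have not been identified in any case with $1<q<r<p<\infty$. This is in
contrast with the local theory, where del Pino and Dolbeault \cite{dpd} found
Gagliardo--Nirenberg inequalities whose extremals are powers of $1+|x|^2$, although
conformal invariance is absent there as well.

\medskip
We solve this problem for one pair of exponents attached to each $N$ and each $\lambda$.
Let us set
\begin{equation}\label{exp}
m=N+1-\frac\lambda2,\qquad q=\frac{N+1}{m},\qquad p=\frac{N+2}{m},
\end{equation}
so that $1<q<r<p$, and
$$
w(x)=\frac1{1+|x|^2},\qquad W=w^m .
$$
Our main result is the following.

\begin{theorem}\label{main}
Let $N\ge1$, $0<\lambda<N$, and let $p,q$ be given by \eqref{exp}. Then for all
$f\in L^p(\R^N)\cap L^q(\R^N)$,
\begin{equation}\label{ineq}
E_\lambda(f)\ \le\ C_{N,\lambda}
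\left(\int_{\R^N}|f|^p\right)^{\frac\lambda N}
\left(\int_{\R^N}|f|^q\right)^{2-\frac{2\lambda}N},
\end{equation}
where
\begin{equation}\label{const}
C_{N,\lambda}=\frac{N(2N+2-\lambda)}{(N+1)(2N-\lambda)}
\left(\frac{N+1}{N+2}\right)^{\frac\lambda N}L_{N,\lambda}.
\end{equation}
Equality holds if and only if $f(x)=c\,W(\mu(x-\xi))$ with $c\in\R$, $\mu>0$,
$\xi\in\R^N$.
\end{theorem}

The factor multiplying $L_{N,\lambda}$ in \eqref{const} is a strictly log-convex function
of $\lambda$ that equals $1$ at $\lambda=0$ and $\lambda=N$. Hence
$C_{N,\lambda}<L_{N,\lambda}$. With $f=|u|^{2/q}$, inequality \eqref{ineq} takes the form
used in \cite{ghlm}, with the norms of $u$ in $L^2$ and $L^{2(N+2)/(N+1)}$, and the
extremal becomes $u=(1+|x|^2)^{-(N+1)/2}$. For pairs $(p,q)$ other than \eqref{exp} we
do not determine the best constant in \eqref{gen}.

\medskip
The function $W$ solves the Euler--Lagrange equation
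\begin{equation}\label{eqW}
|x|^{-\lambda}*W=a\,W^{q-1}+b\,W^{p-1}\quad\text{in }\R^N
\end{equation}
with constants $a,b>0$ given in \eqref{ab} below. This is a direct computation, of the
kind used by Huang \cite{huang} to produce explicit Barenblatt profiles. We claim no
novelty for it, and we believe that this solution is also recorded in \cite{ghlm}. The
content of Theorem~\ref{main} is that this critical point is the global maximizer, and the
only one up to symmetries.

Equation \eqref{eqW} is invariant under translations but not under dilations. Its
linearization at $W$ is
\begin{equation}\label{lin}
|x|^{-\lambda}*\phi=\big(a(q-1)W^{q-2}+b(p-1)W^{p-2}\big)\,\phi\quad\text{in }\R^N,
\end{equation}
and our second result says that translations account for the whole kernel.

\begin{theorem}\label{nd}
Let $N\ge1$ and $0<\lambda<N$. Every solution $\phi\in L^r(\R^N)$ of \eqref{lin} is a
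linear combination of the functions $\partial_{x_i}W$, $1\le i\le N$.
\end{theorem}

To prove Theorem~\ref{main} we compare an extremal with its Kelvin transforms about
distant points. Together with a Pohozaev type identity, this bounds its energy $E_\lambda$
by the energy $E_{\lambda-2}$, whose kernel is $|x-y|^{2-\lambda}$. For that kernel $W$ is
the conformal profile, and a sharp estimate is available on the sphere. The idea of
exploiting the second variation in directions provided by the conformal group is due to
Frank and Lieb \cite{fl}. For Theorem~\ref{nd} we move the linearized equation to the
sphere, as D\'avila, del Pino and Sire \cite{dds} did for the extremals of \eqref{hls}.
The operator we obtain is not diagonal in spherical harmonics, but it splits at degree two.

\section{Proof of Theorem~\ref{main}}

We write
$$
\alpha=\frac\lambda N,\qquad \beta=2-\frac{2\lambda}N,\qquad
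\delta=1-\frac1q=\frac{\lambda}{2(N+1)},
$$
and we use the notation $E_\nu$ for all $-2<\nu<N$.

\medskip
We begin with some computations on the unit sphere $\Sp\subset\R^{N+1}$, endowed with its
uniform probability measure $d\omega$. The stereographic projection
$S(x)=(2w(x)x,\,2w(x)-1)$ satisfies
$$
|S(x)-S(y)|^2=4w(x)w(y)|x-y|^2,\qquad
\int_{\R^N}(F\circ S)\,w^N\,dx=V\int_{\Sp}F\,d\omega ,
$$
where $V=\int_{\R^N}w^N=\pi^{N/2}\Gamma(\frac N2)/\Gamma(N)$. The function $w$ corresponds
to $\frac12(1+\omega_{N+1})$, and the mean of $\omega_{N+1}^2$ is $\frac1{N+1}$. Therefore
\begin{equation}\label{PQ}
P:=\int_{\R^N}W^p=\frac{(N+2)V}{4(N+1)},\qquad Q:=\int_{\R^N}W^q=\frac V2 .
\end{equation}
For $-2<\nu<N$ let
$$
T_\nu F(\omega)=\int_{\Sp}\Big(\frac2{|\omega-\eta|}\Big)^{\nu}F(\eta)\,d\eta .
$$
If $g=w^{N-\nu/2}\,F\circ S$, a change of variables gives
\begin{equation}\label{transfer}
|x|^{-\nu}*g=V\,w^{\nu/2}\,(T_\nu F)\circ S,\qquad
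E_\nu(g)=V^2\int_{\Sp}F\,T_\nu F .
\end{equation}
By the Funk--Hecke formula (see \cite{fl}), $T_\nu$ acts on the space $H_l$ of spherical
harmonics of degree $l$ as multiplication by $e_l(\nu)$, where
\begin{equation}\label{eig}
e_0(\nu)=\frac{\Gamma(N)\Gamma(\frac{N-\nu}2)}{\Gamma(\frac N2)\Gamma(N-\frac\nu2)},
\qquad e_{l+1}(\nu)=\frac{l+\frac\nu2}{l+N-\frac\nu2}\,e_l(\nu).
\end{equation}
In particular $L_{N,\nu}=V^{\nu/N}e_0(\nu)$ for $0<\nu<N$.

The function $g=W$ corresponds to $F=\frac12(1+\omega_{N+1})$ when $\nu=\lambda$, and to
$F=1$ when $\nu=\lambda-2$. Thus
\begin{align*}
E_\lambda(W)&=\frac{V^2}4\Big(e_0(\lambda)+\frac{e_1(\lambda)}{N+1}\Big)
=V^2e_0(\lambda)\,\frac{Nm}{4(N+1)(m-1)},\\
E_{\lambda-2}(W)&=V^2e_0(\lambda-2)=V^2e_0(\lambda)\,\frac{N-\lambda}{2(m-1)} .
\end{align*}
From here and \eqref{PQ} we read that
\begin{equation}\label{values}
E_\lambda(W)=C_{N,\lambda}P^\alpha Q^\beta,\qquad
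E_{\lambda-2}(W)=q\beta\,E_\lambda(W).
\end{equation}

We shall need the following estimate, valid for all measurable $g\ge0$:
\begin{equation}\label{sub}
E_{\lambda-2}(g)\ \le\ E_{\lambda-2}(W)
\left(\frac1V\int_{\R^N}(1+|x|^2)\,g^q\right)^{2/q}.
\end{equation}
With $\nu=\lambda-2$ and $g=w^m\,F\circ S$, it is the same as
$\int F\,T_\nu F\le e_0(\nu)\|F\|_{L^q(\Sp)}^2$. If $\lambda>2$, Lieb's inequality
\eqref{hls} with exponent $\nu$ gives this bound with the norm of $L^{N/m}(\Sp)$, and
$N/m<q$. If $\lambda\le2$, then $e_l(\nu)\le0$ for all $l\ge1$ by \eqref{eig}. Hence
$\int F\,T_\nu F\le e_0(\nu)(\int F)^2$ for bounded $F\geq 0$, and for all $F\ge0$ by
monotone convergence. In both cases H\"older's inequality yields \eqref{sub}.

\medskip
Let $C_*$ be the best constant in \eqref{ineq}. It is finite by \eqref{hls}, and it is
attained \cite{ghlm}. We recall the argument, which goes back to \cite{lo}. By Riesz's
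rearrangement inequality and the invariance of \eqref{ineq} under $f\mapsto cf(\mu\,\cdot)$,
there is a maximizing sequence of nonnegative, radial, nonincreasing functions with
\begin{equation}\label{norm}
\int_{\R^N}f^p=P,\qquad \int_{\R^N}f^q=Q .
\end{equation}
All such functions are bounded by $C\min(|x|^{-N/p},|x|^{-N/q})$, which belongs to $L^r$.
By Helly's theorem a subsequence converges almost everywhere, and then in $L^r$. The
energies converge by \eqref{hls}, and Fatou's lemma shows that the limit is an extremal.

Since the kernel is positive, an extremal does not change sign. By the strict form of
Riesz's inequality \cite[Theorem 3.9]{ll}, its absolute value is a translate of a radial
nonincreasing function. In view of \eqref{values}, the theorem will therefore follow
once we prove that {\em a nonnegative, radial, nonincreasing extremal $f$ satisfying
\eqref{norm} equals $W$}. We fix such an $f$ for the rest of this section.

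\medskip
Let $U=|x|^{-\lambda}*f$. Since $p,q>1$, we have the Euler--Lagrange equation
\begin{equation}\label{el}
\frac{2U}{E_\lambda(f)}=\alpha p\,\frac{f^{p-1}}P+\beta q\,\frac{f^{q-1}}Q
\quad\text{a.e. in }\R^N .
\end{equation}
As $q-1=\frac\lambda{2m}$, it implies $f\le C\,U^{2m/\lambda}$. We claim that
\begin{equation}\label{mom}
\int_{\R^N}|x|^2f^q+\int_{\R^N}|x|^4f^p<\infty .
\end{equation}
Let $I$ be the set of $\gamma$ for which $|x|^\gamma f$ is bounded. It is an interval, and
it contains $\gamma_0=N/q\in(N-\lambda,N)$. If $\gamma\in I\cap[\gamma_0,N)$, then
$U\le C|x|^{N-\lambda-\gamma}$, and so
$$
\frac{2m}\lambda\,(\gamma-N+\lambda)\in I .
$$
This affine function of $\gamma$ has slope larger than one, its fixed point
$\frac{m(N-\lambda)}{N+1-\lambda}$ is smaller than $\gamma_0=\frac{mN}{N+1}$, and its value
at $\gamma=N$ is $2m>N$. It follows that $I$ contains some $\gamma>N$. In particular
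$f\in L^1$. Splitting the integral that defines $U(x)$ at $|x-y|=|x|/2$, we get
$U(x)\le C|x|^{-\lambda}$ for $|x|\ge1$. Hence $f(x)\le C|x|^{-2m}$ for $|x|\ge1$, which
gives \eqref{mom}.

\medskip
For a function $h$ on $\R^N\times\R^N$ we denote by
$$
\langle h\rangle=\frac1{E_\lambda(f)}\int_{\R^N}\int_{\R^N}
h(x,y)\,\frac{f(x)f(y)}{|x-y|^\lambda}\,dx\,dy
$$
its average with respect to the energy density of $f$. Let
$$
X=\langle|x|^2\rangle,\qquad D=\langle|x-y|^2\rangle,\qquad
Y=\frac1P\int_{\R^N}|x|^2f^p,\qquad Z=\frac1Q\int_{\R^N}|x|^2f^q .
$$
We will derive two identities and one inequality between these four numbers. The first
identity comes from multiplying \eqref{el} by $m|x|^2f$ and integrating:
\begin{equation}\label{one}
2mX=(N+2)\alpha Y+(N+1)\beta Z .
\end{equation}
In particular $X$ and $D$ are finite, and $\langle x\cdot y\rangle=X-D/2$.

For the second one, let $v$ be a smooth vector field with compact support and
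$\Psi_t(x)=x+tv(x)$. We insert $f\circ\Psi_t^{-1}$ in \eqref{ineq}, with constant $C_*$,
change variables in the three integrals, and differentiate at $t=0$. No regularity of $f$
is needed, and the result is
$$
\Big\langle 2\dv v(x)-\lambda\,\frac{(v(x)-v(y))\cdot(x-y)}{|x-y|^2}\Big\rangle
=\int_{\R^N}\Big(\alpha\frac{f^p}P+\beta\frac{f^q}Q\Big)\dv v .
$$
We take $v=\chi(x/R)|x|^2x$, where $\chi$ is a cut-off function equal to $1$ near the
origin. Since $|\nabla v(x)|\le C|x|^2$ uniformly in $R$, dominated convergence shows that
the identity holds for $v=|x|^2x$. For this field $\dv v=(N+2)|x|^2$ and
$$
\frac{(v(x)-v(y))\cdot(x-y)}{|x-y|^2}=|x|^2+|y|^2+x\cdot y-2G,\qquad
G=\frac{|x|^2|y|^2-(x\cdot y)^2}{|x-y|^2}.
$$
Note that $0\le G\le|x|^2$. Because $f$ is radial, we have
\begin{equation}\label{ang}
\lambda\langle G\rangle=(N-1)\langle x\cdot y\rangle .
\end{equation}
Indeed, both sides vanish when $N=1$. When $N\ge2$, we fix $|x|\ne|y|$ and regard $|x-y|$
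as a function of the angle $\vartheta$ between $x$ and $y$. Then
\begin{align*}
0&=|x||y|\int_0^\pi\frac d{d\vartheta}
\Big(\frac{\sin^{N-1}\vartheta}{|x-y|^{\lambda}}\Big)\,d\vartheta
=\int_0^\pi\big((N-1)\,x\cdot y-\lambda G\big)\,
\frac{\sin^{N-2}\vartheta}{|x-y|^{\lambda}}\,d\vartheta ,
\end{align*}
and \eqref{ang} follows by integration in $|x|$ and $|y|$. Collecting terms, and recalling
that $m-2=N-1-\frac\lambda2$, we arrive at
\begin{equation}\label{two}
(4N+2-3\lambda)X-(m-2)D=(N+2)(\alpha Y+\beta Z).
\end{equation}

To obtain the inequality we consider, for $z\in\R^N$, the Kelvin transform
$$
f_z(y)=|y|^{-2m}f\Big(z+\frac y{|y|^2}\Big).
$$
Since $mp=N+2$, $mq=N+1$ and $2m+\lambda-2N=2$, the substitution $x=z+y/|y|^2$ gives
\begin{gather*}
\int_{\R^N}f_z^p=\int_{\R^N}|x-z|^4f^p,\qquad
\int_{\R^N}f_z^q=\int_{\R^N}|x-z|^2f^q,\\
E_\lambda(f_z)=E_\lambda(f)\,\big\langle|x-z|^2|y-z|^2\big\rangle .
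\end{gather*}
By \eqref{mom}, $f_z\in L^p\cap L^q$. Therefore $E_\lambda(f_z)$ is finite, and the choice
$z=0$ shows that $\langle|x|^2|y|^2\rangle<\infty$. Now let $z=e/\varepsilon$ with $|e|=1$,
and put
$$
\ell(x)=\varepsilon^2|x-z|^2=1-2\varepsilon\,e\cdot x+\varepsilon^2|x|^2 .
$$
We apply \eqref{ineq} with constant $C_*$ to $f_z$ and use that $f$ gives equality. Since
$4\alpha+2\beta=4$, the powers of $\varepsilon$ cancel and we find
$$
\langle\ell(x)\ell(y)\rangle\ \le\
\Big(\frac1P\int_{\R^N}\ell^2f^p\Big)^\alpha\Big(\frac1Q\int_{\R^N}\ell f^q\Big)^\beta .
$$
The three averages are polynomials in $\varepsilon$. By radial symmetry they are even, and
the inequality reads
$$
1+\varepsilon^2\Big(2X+\frac4N\langle x\cdot y\rangle\Big)\ \le\
1+\varepsilon^2\Big(\frac{2N+4}N\,\alpha Y+\beta Z\Big)+O(\varepsilon^4).
$$
Letting $\varepsilon\to0$ we get
\begin{equation}\label{three}
(2N+4)X-2D\ \le\ (2N+4)\alpha Y+N\beta Z .
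\end{equation}

\medskip
Let us combine these relations. Adding \eqref{two} and \eqref{three} gives
$$
6mX-mD\ \le\ 3(N+2)\alpha Y+2(N+1)\beta Z ,
$$
and so $mD\ge(N+1)\beta Z$ by \eqref{one}. In terms of
$$
\bar D=\frac D{q\beta},\qquad \bar Y=\frac{N+2}N\,Y ,
$$
this says that $\bar D\ge Z$. On the other hand, we may use \eqref{one} to eliminate $X$
from \eqref{two}. After division by $q\beta$ we obtain
$$
(m-2)\bar D=N\delta\,\bar Y+\big(N-1-(2N+1)\delta\big)Z .
$$
Since $m-2=N-1-(N+1)\delta$, this is the same as
$$
(m-2)(\bar D-Z)=N\delta\,(\bar Y-Z).
$$
Now $m-2<N$ and $\bar D-Z\ge0$, so that $\bar D-Z\ge\delta(\bar Y-Z)$. By the inequality
between arithmetic and geometric means,
\begin{equation}\label{lower}
\bar D\ \ge\ \delta\,\bar Y+(1-\delta)Z\ \ge\ \bar Y^{\delta}Z^{1/q}.
\end{equation}

For an upper bound we apply \eqref{sub} to $g(x)=t^{N/q}f(tx)$ with $t=\sqrt Z$. We have
$\int g^q=\int|x|^2g^q=Q=V/2$ and $E_{\lambda-2}(g)=t^{-2/q}E_{\lambda-2}(f)$. Using
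\eqref{values} we deduce
$$
q\beta\,\bar D\,E_\lambda(f)=E_{\lambda-2}(f)\ \le\ Z^{1/q}E_{\lambda-2}(W)
=q\beta\,Z^{1/q}E_\lambda(W).
$$
Together with \eqref{lower}, this yields
$$
E_\lambda(f)\ \le\ \bar Y^{-\delta}\,E_\lambda(W).
$$
But $f$ is an extremal with the same $L^p$ and $L^q$ norms as $W$, so
$E_\lambda(f)\ge E_\lambda(W)$. Hence $\bar Y\le1$.

Finally, H\"older's inequality, used as in the proof of the Carlson--Levin inequality, gives
$$
Q=\int_{\R^N}f^q\ \le\
\Big(\int_{\R^N}(1+|x|^2)f^p\Big)^{\frac{N+1}{N+2}}
\Big(\int_{\R^N}w^{N+1}\Big)^{\frac1{N+2}}
=\big(P(1+Y)\big)^{\frac{N+1}{N+2}}Q^{\frac1{N+2}} .
$$
By \eqref{PQ} this is precisely the inequality $\bar Y\ge1$. It must therefore be an
equality, which forces $(1+|x|^2)f^p$ to be a multiple of $w^{N+1}$. So $f$ is a multiple
of $W$, and $f=W$ by \eqref{norm}. This proves the theorem. \qed

\section{Proof of Theorem~\ref{nd}}

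In this section $T=T_\lambda$ and $e_l=e_l(\lambda)$. By \eqref{eig}, the sequence $e_l$ is
positive and strictly decreasing. Applying \eqref{transfer} to
$F=\frac12(1+\omega_{N+1})$ we find
$$
|x|^{-\lambda}*W=V\,w^{\lambda/2}\Big(\frac{e_0-e_1}2+e_1w\Big).
$$
Since $W^{q-1}=w^{\lambda/2}$ and $W^{p-1}=w^{\lambda/2+1}$, this is \eqref{eqW} with
\begin{equation}\label{ab}
a=\frac V2\,(e_0-e_1),\qquad b=Ve_1 .
\end{equation}
We have $q-1=\frac\lambda{2m}$ and $p-1=\frac{\lambda+2}{2m}$, so \eqref{eig} shows that
$$
a(q-1)=\frac V2\,(e_1-e_2),\qquad b(p-1)=Ve_2 .
$$

Let $\phi\in L^r(\R^N)$ solve \eqref{lin} and write $\phi=w^{N-\lambda/2}\,\Phi\circ S$.
Then $\Phi\in L^r(\Sp)$, and by \eqref{transfer} the equation becomes
\begin{equation}\label{sph}
T\Phi=\Big(e_2+\frac{e_1-e_2}{1+\omega_{N+1}}\Big)\Phi\quad\text{a.e. on }\Sp .
\end{equation}
In particular $|\Phi|\le|T\Phi|/e_2$. By Young's inequality, $T$ maps $L^{t_1}(\Sp)$ into
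$L^{t_2}(\Sp)$ whenever $0\le\frac1{t_1}-\frac1{t_2}<1-\frac\lambda N$. After finitely many
steps we conclude that $\Phi\in L^2(\Sp)$.

\medskip
Let $\Phi_l$ be the component of $\Phi$ in $H_l$ and set
$$
\Theta=(T-e_2)\Phi=\sum_{l\ge0}(e_l-e_2)\Phi_l .
$$
Equation \eqref{sph} can be written as
\begin{equation}\label{theta}
(1+\omega_{N+1})\,\Theta=(e_1-e_2)\,\Phi .
\end{equation}
The function $\Theta$ has no component in $H_2$. Thus $\Theta=\Theta'+\Theta''$, where
$\Theta'$ is affine and $\Theta''$ contains only degrees $l\ge3$. The product
$(1+\omega_{N+1})\Theta'$ is a polynomial of degree at most two, and so it is orthogonal to
$\Theta''$. Multiplying \eqref{theta} by $\Theta''$ and integrating, we obtain
$$
\int_{\Sp}(1+\omega_{N+1})\,(\Theta'')^2
=(e_1-e_2)\sum_{l\ge3}(e_l-e_2)\,\|\Phi_l\|_{L^2}^2\ \le\ 0 .
$$
It follows that $\Theta''=0$, that is, $\Theta=c_0+c\cdot\omega$ with $c_0\in\R$ and
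$c\in\R^{N+1}$.

It remains to compare the components of degree one and zero. Projecting \eqref{theta} onto
$H_1$ and $H_0$ gives
$$
(e_1-e_2)\Phi_1=c\cdot\omega+c_0\,\omega_{N+1},\qquad
(e_1-e_2)\Phi_0=c_0+\frac{c_{N+1}}{N+1},
$$
while the definition of $\Theta$ gives $(e_1-e_2)\Phi_1=c\cdot\omega$ and
$(e_0-e_2)\Phi_0=c_0$. Hence $c_0=0$, then $\Phi_0=0$, and then $c_{N+1}=0$. By
\eqref{theta}, $\Phi$ is a linear combination of the functions
$(1+\omega_{N+1})\,\omega_i$, $1\le i\le N$. In $\R^N$ these correspond to
$$
4x_i\,w^{m+1}=-\frac2m\,\partial_{x_i}W ,
$$
and the theorem follows. \qed

\begin{thebibliography}{00}

\bibitem{bcl}
A. Blanchet, J.A. Carrillo, Ph. Lauren\c cot, {\em Critical mass for a
Patlak--Keller--Segel model with degenerate diffusion in higher dimensions.}
Calc. Var. Partial Differential Equations 35 (2009), 133--168.

\bibitem{cch}
V. Calvez, J.A. Carrillo, F. Hoffmann, {\em Uniqueness of stationary states for singular
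Keller--Segel type models.} Nonlinear Anal. 205 (2021), 112222.

\bibitem{clls}
E. Carlen, M. Lewin, E.H. Lieb, R. Seiringer, {\em Stability estimate for the Lane--Emden
inequality.} arXiv:2410.20113.

\bibitem{chan}
H. Chan, M.d.M. Gonz\'alez, Y. Huang, E. Mainini, B. Volzone, {\em Uniqueness of entire
ground states for the fractional plasma problem.} Calc. Var. Partial Differential
Equations 59 (2020), 195.

\bibitem{dds}
J. D\'avila, M. del Pino, Y. Sire, {\em Nondegeneracy of the bubble in the critical case
for nonlocal equations.} Proc. Amer. Math. Soc. 141 (2013), 3865--3870.

\bibitem{dpd}
M. del Pino, J. Dolbeault, {\em Best constants for Gagliardo--Nirenberg inequalities and
applications to nonlinear diffusions.} J. Math. Pures Appl. 81 (2002), 847--875.

\bibitem{dyy}
M.G. Delgadino, X. Yan, Y. Yao, {\em Uniqueness and nonuniqueness of steady states of
aggregation-diffusion equations.} Comm. Pure Appl. Math. 75 (2022), 3--59.

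\bibitem{fl}
R.L. Frank, E.H. Lieb, {\em A new, rearrangement-free proof of the sharp
Hardy--Littlewood--Sobolev inequality.} Oper. Theory Adv. Appl. 219, Birkh\"auser, Basel,
2012, 55--67.

\bibitem{ghlm}
D. Greco, Y. Huang, Z. Liu, V. Moroz, {\em Ground states of a nonlocal variational problem
and Thomas--Fermi limit for the Choquard equation.} Preprint, 2024.

\bibitem{huang}
Y. Huang, {\em Explicit Barenblatt profiles for fractional porous medium equations.}
Bull. Lond. Math. Soc. 46 (2014), 857--869.

\bibitem{lieb}
E.H. Lieb, {\em Sharp constants in the Hardy--Littlewood--Sobolev and related
inequalities.} Ann. of Math. (2) 118 (1983), 349--374.

\bibitem{ll}
E.H. Lieb, M. Loss, {\em Analysis.} Second edition, Graduate Studies in Mathematics 14,
Amer. Math. Soc., Providence, 2001.

\bibitem{lo}
E.H. Lieb, S. Oxford, {\em Improved lower bound on the indirect Coulomb energy.}
Int. J. Quantum Chem. 19 (1981), 427--439.

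\bibitem{ww}
Z. Wei, D. Wu, {\em Sharp asymptotics and stability for a two-power affine
Hardy--Littlewood--Sobolev inequality.} arXiv:2611.14917.

\end{thebibliography}
\end{document}
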